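\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal P}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Kgr}{K_0^{\gr}}
\newcommand{\kkgr}{kk^{\gr}}
\newcommand{\gBF}{\mathrm{BF}_{\gr}}
\newcommand{\elmat}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title[Graded homotopy classification via commutators]{Graded homotopy classification of Leavitt path algebras via commutators}
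\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Arnone's theorem that the graded Grothendieck group determines the Leavitt path algebra of a primitive graph up to graded homotopy equivalence. A commutator identity takes the place of bivariant $K$-theory, and the proof applies to all finite graphs.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\ell$. The Leavitt path algebra $L(E)$ of a finite graph $E$ is a $\Z$-graded $\ell$-algebra, and its graded Grothendieck group $\Kgr(L(E))$ is a pointed preordered module over $\Z[\sigma^{\pm1}]$; the definitions are recalled in Section \ref{sec:prelim}. Hazrat conjectured that this invariant determines $L(E)$ up to graded isomorphism \cite[Conjecture 1]{hazrat}. A recent preprint of Bilich and Dor-On \cite{bd} gives counterexamples in which the graphs are \emph{primitive}, meaning that some power of the adjacency matrix has only positive entries. On the other hand, Arnone \cite[Theorems 1.2 and 8.1]{arnone} proved that for primitive graphs the invariant does determine $L(E)$ up to graded polynomial homotopy equivalence. The purpose of this paper is to give a short proof of Arnone's theorem. The proof needs no hypothesis on the graphs other than finiteness.

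\begin{thm}[Theorem \ref{thm:clasif}]\label{thm:main}
Let $\ell$ be a field and let $E$ and $F$ be finite graphs. The pointed preordered modules $\Kgr(L(E))$ and $\Kgr(L(F))$ are isomorphic if and only if $L(E)$ and $L(F)$ are unitally graded homotopy equivalent.
\end{thm}

To our knowledge, the only earlier proof of the primitive case is the original one. It follows the strategy of Corti\~nas and Montero \cite{cm} for the ungraded problem, and compares homotopy classes of maps with morphisms in graded bivariant $K$-theory. This calls for a graded Poincar\'e duality theorem, a universal coefficient theorem and a description of the shift action on $K_1^{\gr}$. Bilich, Dor-On and Ruiz \cite{bdr} have obtained an analogue for stabilized graph $C^*$-algebras of graphs without sinks or sources, by bicategorical methods. Their homotopies are continuous rather than polynomial.

The difficulty in the polynomial setting is that an endomorphism inducing the identity on $\Kgr$ need not be homotopic to the identity: determinants give an obstruction (Example \ref{ex:loop}). The proof in \cite{arnone} determines exactly when this obstruction vanishes. We bypass that question by showing that such an endomorphism is invertible up to homotopy in any case. The essential step is the following.

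\begin{thm}[Theorem \ref{thm:fix}]\label{thm:intro-fix}
Let $E$ be a finite graph. Every graded endomorphism of $L(E)$ that fixes the vertices is a graded homotopy equivalence.
\end{thm}

The argument fits in a few lines. Such an endomorphism is of the form $\phi_z\colon e\mapsto ze$ for a unit $z$ of degree zero commuting with the vertices, and $\phi_z(z)=wzw^{-1}$ for another such unit $w$. Hence
\begin{equation}\label{eq:intro}
\phi_z\circ\phi_{z^{-1}}=\phi_{wz^{-1}w^{-1}z}.
\end{equation}
The commutator on the right can be formed inside a finite product of matrix algebras. It is therefore a product of elementary matrices, and so it is joined to $1$ by a polynomial path of units.

The ingredients of this argument are known. The correspondence $z\mapsto\phi_z$ and the formula for $w$ go back to Cuntz \cite{cuntz}; see \cite{chs} for graph $C^*$-algebras and \cite{jss,nsv} for Leavitt path algebras. Locally inner maps were brought into the graded classification problem by Ara and Pardo \cite{towards}. Twisting a homomorphism by a unit, and deforming that unit through elementary matrices, are both used in \cite[Section 7]{arnone}. Our contribution is the use of \eqref{eq:intro} to produce a homotopy inverse.

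Theorem \ref{thm:intro-fix} is proved in Section \ref{sec:units}. To apply it we need to lift maps from $\Kgr$ to the algebras, which is possible by a theorem of Arnone \cite{lift} and Va\v{s} \cite{vas}; a short proof is included in Section \ref{sec:lift}. Theorem \ref{thm:main} is deduced in Section \ref{sec:clasi}. Its proof thus uses only the defining relations of $L(E)$ and linear algebra. We do not reprove the other results of \cite{arnone}, such as Poincar\'e duality or the description of homotopy classes of maps.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell$ is a field and graphs are finite. Homomorphisms between $\Z$-graded $\ell$-algebras are understood to be unital and to preserve degrees. An algebra is \emph{matricial} if it is a finite product of matrix algebras over $\ell$, called its \emph{blocks}. Two idempotents of a matricial algebra are conjugate if they have the same rank in each block.

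\subsection{Homotopy}

Give the variable $t$ degree zero. An \emph{elementary homotopy} is a homomorphism $h\colon R\to S[t]$; it joins the two homomorphisms obtained by setting $t=0$ and $t=1$. \emph{Homotopy}, written $\sim$, is the equivalence relation that this generates. It is compatible with composition, so graded algebras and homotopy classes of homomorphisms form a category. A \emph{homotopy equivalence} is a homomorphism that becomes invertible in this category. When there is one between two algebras, we call them \emph{unitally graded homotopy equivalent}.

\subsection{Graded $K$-theory}

Modules over a graded algebra $R$ are graded right modules, and module maps preserve degrees. Shifts are given by $M[k]_n=M_{n+k}$. If $p,q\in R_0$ are idempotents, the module maps $qR[-j]\to pR[-i]$ are the left multiplications by elements of $pR_{j-i}q$.

The group $\Kgr(R)$ is the Grothendieck group of finitely generated projective modules. We let $\sigma$ act by $\sigma[P]=[P[-1]]$; under the duality $P\mapsto\hom(P,R)$ this matches the convention for left modules in \cite{arnone}. For an idempotent $p\in R_0$ we abbreviate $[pR]$ to $[p]$. The classes of modules form the \emph{positive cone}, and $[1]$ is the \emph{base point}. A \emph{morphism of pointed preordered modules} is a $\Z[\sigma^{\pm1}]$-linear map preserving both. An \emph{isomorphism} is a morphism whose inverse is again a morphism. Each homomorphism $f\colon R\to S$ induces a morphism $\Kgr(f)$, which sends $[p]$ to $[f(p)]$.

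\subsection{Leavitt path algebras}

Let $E$ be a graph with vertices $E^0$, edges $E^1$, and source and range maps $s$ and $r$. A \emph{sink} is a vertex that emits no edges. The algebra $L(E)$ is generated by orthogonal idempotents $v\in E^0$ of degree $0$ with sum $1$, and by elements $e$ and $e^*$ ($e\in E^1$) of degrees $1$ and $-1$, subject to
\begin{equation}\label{eq:rel}
\begin{gathered}
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*e'=\delta_{e,e'}\,r(e),\\
v=\sum_{s(e)=v}ee^*\quad\text{if $v$ is not a sink.}
\end{gathered}
\end{equation}
Vertices count as paths of length $0$. For a path $\alpha=e_1\cdots e_n$ put $|\alpha|=n$ and $\alpha^*=e_n^*\cdots e_1^*$. By \eqref{eq:rel}, the component $L(E)_d$ is spanned by the monomials $\alpha\beta^*$ with $r(\alpha)=r(\beta)$ and $|\alpha|-|\beta|=d$.

Let $\cP_n$ consist of the paths of length $n$ together with the shorter paths that end at a sink. Then
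\begin{equation}\label{eq:paths}
\alpha^*\beta=\delta_{\alpha,\beta}\,r(\alpha)\quad(\alpha,\beta\in\cP_n),
\qquad
v=\sum_{\alpha\in\cP_n,\ s(\alpha)=v}\alpha\alpha^*\quad(v\in E^0).
\end{equation}
The first identity holds because no member of $\cP_n$ is a proper initial segment of another. The second follows from \eqref{eq:rel} by induction on $n$.

\subsection{Matrix units and projective modules}

The facts in this subsection are standard; see \cite[proof of Theorem 5.3]{amp} and \cite[Section 5]{ahls}. We include their proofs.

Put $R=L(E)$ and consider a free module $M=\bigoplus_{i=1}^k R[-d_i]$. Its endomorphism algebra $T$ consists of the matrices $\sum\elmat_{i,j}x_{i,j}$ with $x_{i,j}\in R_{d_j-d_i}$. It is spanned by the monomials
\begin{equation}\label{eq:units}
\elmat_{i,j}\alpha\beta^*,\qquad r(\alpha)=r(\beta),\quad d_i+|\alpha|=d_j+|\beta|.
\end{equation}
For $n\ge\max_i d_i$, let $T_n$ be the span of those with $\alpha\in\cP_{n-d_i}$ and $\beta\in\cP_{n-d_j}$.

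\begin{lem}\label{lem:ultra}
The $T_n$ are matricial unital subalgebras of $T$, and $T$ is their increasing union.
\end{lem}
\begin{proof}
By \eqref{eq:paths}, the monomials spanning $T_n$ multiply as matrix units, and the diagonal ones add up to $1$. There is one block for each value of the pair $(r(\alpha),d_i+|\alpha|)$. Now take any monomial \eqref{eq:units} and put $m=d_i+|\alpha|$. For $n\ge\max\{m,d_1,\dots,d_k\}$ we have
\[
\elmat_{i,j}\alpha\beta^*=\sum_{\gamma\in\cP_{n-m},\ s(\gamma)=r(\alpha)}\elmat_{i,j}(\alpha\gamma)(\beta\gamma)^*\in T_n.
\]
This shows both that the $T_n$ increase and that they exhaust $T$.
\end{proof}

For $M=R$ the lemma says that $R_0$ is the increasing union of the matricial algebras
\[
R_{0,n}=\operatorname{span}_\ell\{\alpha\beta^*:\alpha,\beta\in\cP_n,\ r(\alpha)=r(\beta),\ |\alpha|=|\beta|\}.
\]

\begin{lem}\label{lem:k0}
Let $E$ and $F$ be graphs.
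\begin{enumerate}[i)]
\item The classes $[v]$, $v\in E^0$, generate $\Kgr(L(E))$ as a $\Z[\sigma^{\pm1}]$-module.
\item Finitely generated projective $L(E)$-modules with the same class in $\Kgr(L(E))$ are isomorphic.
\item Homotopic homomorphisms $L(E)\to L(F)$ induce the same map on $\Kgr$.
\end{enumerate}
\end{lem}
\begin{proof}
i) A finitely generated projective module is the image of an idempotent of $T_n$, for some $M$ and $n$. This idempotent is conjugate to a sum of diagonal matrix units $\elmat_{i,i}\alpha\alpha^*$. The image of such a matrix unit is $\alpha\alpha^*R[-d_i]\cong r(\alpha)R[-d_i-|\alpha|]$.

ii) If $[P]=[Q]$, then $P\oplus N\cong Q\oplus N$ for some finitely generated projective $N$. After enlarging $N$, both sides are isomorphic to a free module $M$. So $P$ and $Q$ are isomorphic to the images of idempotents $p,q\in T$ such that $1-p=xy$ and $1-q=yx$ for some $x,y\in T$. Choose $n$ with $x,y\in T_n$. The idempotents $xy$ and $yx$ have the same rank in each block of $T_n$. Hence so do $p$ and $q$, which are therefore conjugate.

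iii) Let $h\colon L(E)\to L(F)[t]$ be an elementary homotopy and let $v\in E^0$. The idempotent $p=h(v)$ lies in $L(F)_{0,n}[t]$ for some $n$. An idempotent matrix over the principal ideal domain $\ell[t]$ is conjugate to a constant one. Thus $p(0)$ and $p(1)$ are conjugate in $L(F)_{0,n}$, and $[p(0)]=[p(1)]$. Now apply i).
\end{proof}

\section{Units and endomorphisms}\label{sec:units}

In this section $R=L(E)$, and
\[
C=\bigoplus_{v\in E^0}vR_0v
\]
is the algebra of elements of degree zero that commute with all the vertices. It is the increasing union of the subalgebras $C_n=\bigoplus_v vR_{0,n}v$. Each $C_n$ is matricial, being spanned by the matrix units $\alpha\beta^*$ of $R_{0,n}$ with $s(\alpha)=s(\beta)$.

\begin{defn}\label{def:phi}
For $z\in C^\times$, let $\phi_z\colon R\to R$ be the homomorphism given by
\[
\phi_z(v)=v,\qquad \phi_z(e)=ze,\qquad \phi_z(e^*)=e^*z^{-1}.
\]
\end{defn}

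The relations \eqref{eq:rel} are preserved because $z$ commutes with the vertices. For $z\in C[t]^\times$ the same formulas define a homomorphism $R\to R[t]$, which is an elementary homotopy from $\phi_{z(0)}$ to $\phi_{z(1)}$.

\begin{lem}[cf.\ \cite{cuntz,chs}]\label{lem:cuntz}
Let $h\colon R\to R$ be a homomorphism that fixes every vertex, and put
\[
w_n=\sum_{\alpha\in\cP_n}h(\alpha)\alpha^*\qquad(n\ge1).
\]
Then $w_n\in C^\times$, $h=\phi_{w_1}$, and $h(x)=w_nxw_n^{-1}$ for all $x\in R_{0,n}$.
\end{lem}
\begin{proof}
Put $w_n'=\sum_{\alpha\in\cP_n}\alpha h(\alpha^*)$. The terms $h(\alpha)\alpha^*$ and $\alpha h(\alpha^*)$ belong to $s(\alpha)R_0s(\alpha)$, so $w_n,w_n'\in C$. Since $h$ fixes the vertices, \eqref{eq:paths} gives
\[
w_nw_n'=\sum_{\alpha\in\cP_n}h(\alpha\alpha^*)=1,\qquad
w_n'w_n=\sum_{\alpha,\beta\in\cP_n}\alpha\, h(\alpha^*\beta)\,\beta^*=\sum_{\alpha\in\cP_n}\alpha\alpha^*=1.
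\]
It also gives $w_n\alpha=h(\alpha)$ and $\beta^*w_n'=h(\beta^*)$ for $\alpha,\beta\in\cP_n$. For $n=1$ these two formulas show that $h=\phi_{w_1}$. Multiplying them shows that $h(\alpha\beta^*)=w_n\alpha\beta^*w_n^{-1}$.
\end{proof}

\begin{lem}\label{lem:comm}
If $a,b\in C^\times$ and $c=aba^{-1}b^{-1}$, then $\phi_c\sim\id_R$.
\end{lem}
\begin{proof}
Choose $n$ such that $a^{\pm1},b^{\pm1}\in C_n$. Then $c$ has determinant $1$ in every block of $C_n$. Over any field, a matrix of determinant $1$ is a product of elementary matrices. Hence $c=(1+x_1)\cdots(1+x_m)$ for some $x_i\in C_n$ with $x_i^2=0$. The element $(1+tx_1)\cdots(1+tx_m)$ is a unit of $C[t]$, and it gives an elementary homotopy from $\phi_1=\id_R$ to $\phi_c$.
\end{proof}

\begin{thm}\label{thm:fix}
Every homomorphism $h\colon L(E)\to L(E)$ that fixes the vertices is a homotopy equivalence. More precisely, $h=\phi_z$ for some $z\in C^\times$, and $\phi_{z^{-1}}$ is a homotopy inverse of $h$.
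\end{thm}
\begin{proof}
By Lemma \ref{lem:cuntz}, $h$ has the form $\phi_z$. Let now $z\in C^\times$ be arbitrary. Since $z\in R_{0,n}$ for some $n\ge1$, the same lemma, applied to $\phi_z$, gives $w\in C^\times$ with $\phi_z(z)=wzw^{-1}$. Put
\[
c=\phi_z(z)^{-1}z=wz^{-1}w^{-1}z.
\]
For every edge $e$ we have
\[
\phi_z\phi_{z^{-1}}(e)=\phi_z(z^{-1}e)=ce,\qquad
\phi_z\phi_{z^{-1}}(e^*)=\phi_z(e^*z)=e^*c^{-1}.
\]
Thus $\phi_z\phi_{z^{-1}}=\phi_c$, which is homotopic to the identity by Lemma \ref{lem:comm}. Replacing $z$ by $z^{-1}$, we get $\phi_{z^{-1}}\phi_z\sim\id_R$ as well.
\end{proof}

\begin{ex}\label{ex:loop}
The map $\phi_z$ need not itself be homotopic to the identity. If $E$ consists of one vertex and one loop $e$, then $R=\ell[e,e^{-1}]$ and $C=\ell$. An elementary homotopy $R\to R[t]$ sends $e$ to $ye$ with $y\in\ell[t]^\times=\ell^\times$, so it is constant. Hence $\phi_z\sim\id_R$ only for $z=1$.
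\end{ex}

\section{From $\Kgr$-maps to graded algebra maps}\label{sec:lift}

Both results of this section are known. The first is the fullness theorem of \cite[Theorem 6.1]{lift} and \cite[Theorem 3.2]{vas}. For the second, compare \cite[Corollary 3.5]{lift}. Each follows quickly from Lemma \ref{lem:k0}.

\begin{prop}\label{prop:lift}
Every morphism of pointed preordered modules $\theta\colon\Kgr(L(E))\to\Kgr(L(F))$ is induced by a homomorphism $L(E)\to L(F)$.
\end{prop}
\begin{proof}
Put $S=L(F)$. As $\theta$ preserves the positive cone, for each $v\in E^0$ there is a finitely generated projective $S$-module $P_v$ with $[P_v]=\theta[v]$. As $\theta$ preserves the base point, Lemma \ref{lem:k0} ii) gives $\bigoplus_vP_v\cong S$. Hence there are orthogonal idempotents $p_v\in S_0$ with sum $1$ such that $[p_v]=\theta[v]$.

Suppose that $v$ is not a sink. By \eqref{eq:rel} we have $[v]=\sum_{s(e)=v}\sigma[r(e)]$. Applying $\theta$ and then Lemma \ref{lem:k0} ii), we obtain an isomorphism
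\[
\bigoplus_{s(e)=v}p_{r(e)}S[-1]\longrightarrow p_vS.
\]
Its components are left multiplications by elements $x_e\in p_vS_1p_{r(e)}$, and those of its inverse are left multiplications by elements $y_e\in p_{r(e)}S_{-1}p_v$. That the two maps are mutually inverse means that
\[
y_ex_{e'}=\delta_{e,e'}\,p_{r(e)}\quad(s(e)=s(e')=v),\qquad \sum_{s(e)=v}x_ey_e=p_v.
\]
If $s(e)\ne s(e')$, then $y_ex_{e'}=0$ because the $p_v$ are orthogonal. Thus $v\mapsto p_v$, $e\mapsto x_e$, $e^*\mapsto y_e$ defines a homomorphism $f$. The maps $\Kgr(f)$ and $\theta$ agree on each $[v]$, so they are equal by Lemma \ref{lem:k0} i).
\end{proof}

For a unit $u$ of degree zero, write $\ad(u)$ for the graded automorphism $x\mapsto uxu^{-1}$.

\begin{lem}\label{lem:ad}
If a homomorphism $h\colon L(E)\to L(E)$ induces the identity on $\Kgr(L(E))$, then $\ad(u)\circ h$ fixes the vertices for some $u\in L(E)_0^\times$.
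\end{lem}
\begin{proof}
Put $R=L(E)$. By Lemma \ref{lem:k0} ii), $h(v)R\cong vR$ for each $v\in E^0$. So there are $a_v\in vR_0h(v)$ and $b_v\in h(v)R_0v$ with $a_vb_v=v$ and $b_va_v=h(v)$. The element $u=\sum_va_v$ has inverse $\sum_vb_v$, and $uh(v)u^{-1}=a_vb_v=v$.
\end{proof}

\section{Homotopy classification}\label{sec:clasi}

\begin{thm}\label{thm:clasif}
For finite graphs $E$ and $F$ and any field $\ell$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Kgr(L(E))$ and $\Kgr(L(F))$ are isomorphic as pointed preordered modules;
\item $L(E)$ and $L(F)$ are unitally graded homotopy equivalent.
\end{enumerate}
Moreover, every isomorphism as in {\rm(i)} is induced by a homomorphism, and every homomorphism inducing such an isomorphism is a homotopy equivalence.
\end{thm}
\begin{proof}
Lemma \ref{lem:k0} iii) shows that (ii) implies (i). Conversely, let $\theta\colon\Kgr(L(E))\to\Kgr(L(F))$ be an isomorphism. By Proposition \ref{prop:lift}, both $\theta$ and $\theta^{-1}$ are induced by homomorphisms. Let $f\colon L(E)\to L(F)$ and $g\colon L(F)\to L(E)$ be any such homomorphisms.

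The composite $gf$ induces the identity on $\Kgr(L(E))$. By Lemma \ref{lem:ad}, there is a unit $u$ of degree zero such that $\ad(u)gf$ fixes the vertices. This map is a homotopy equivalence by Theorem \ref{thm:fix}. Since $\ad(u)$ is an automorphism, $gf$ is a homotopy equivalence too. By symmetry, so is $fg$. Therefore $f$ has both a left and a right inverse in the homotopy category, and is a homotopy equivalence.
\end{proof}

Theorem \ref{thm:clasif} contains \cite[Theorem 1.2]{arnone}. We finish by recovering the longer formulation in \cite[Theorem 8.1]{arnone}, whose statement involves two further objects. Nothing above depends on the following remark.

\begin{rmk}
Let $E$ and $F$ be primitive. In \cite[Theorem 8.1]{arnone}, condition (i) is written in terms of the Bowen--Franks module $\gBF(E)$. This is the $\Z[\sigma^{\pm1}]$-module with generators $v\in E^0$ and relations $v=\sigma\sum_{s(e)=v}r(e)$. Its positive cone is the monoid generated by the elements $\sigma^kv$, and its base point is $\sum_vv$. By \cite[Corollary 5.4]{arcor}, the rule $v\mapsto[v]$ identifies it with $\Kgr(L(E))$ as a pointed preordered module. A third condition is also listed:
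\begin{enumerate}
\item[(iii)] there is an isomorphism from $L(E)$ to $L(F)$ in the bivariant $K$-theory category $\kkgr$ that induces a morphism of pointed preordered modules on $\Kgr$.
\end{enumerate}
Here one uses the natural identification $\kkgr(\ell,L(E))\cong\Kgr(L(E))$ of \cite{arcor}. The canonical functor to $\kkgr$ is homotopy invariant by construction \cite{ellis}, so (ii) implies (iii). Condition (iii) provides a bijective morphism $\theta\colon\gBF(E)\to\gBF(F)$. To obtain (i), it remains to see that $\theta^{-1}$ preserves the positive cone. This follows from the Perron--Frobenius theorem \cite[Sections 4.2 and 4.5]{lm}, as we now check.

Let $A$ be the adjacency matrix of $E$, with Perron eigenvalue $\rho$. Choose a positive column vector $a$ and a positive row vector $b$ with $Aa=\rho a$, $bA=\rho b$ and $ba=1$. Define an additive map $\tau_E\colon\gBF(E)\to\mathbb R$ by $\tau_E(\sigma^kv)=\rho^{-k}a_v$. It is strictly positive on the nonzero elements of the cone. Conversely, each $x\in\gBF(E)$ can be written as
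\[
x=\sigma^k\sum_vm_vv=\sigma^{k+n}\sum_v(mA^n)_vv\qquad(n\ge0)
\]
for some $k\in\Z$ and some integer row vector $m$. Since $\rho^{-n}mA^n\to(ma)b$, the element $x$ lies in the cone whenever $\tau_E(x)>0$. Define $\tau_F$ in the same way. The vector $(\tau_F\theta(v))_{v\in E^0}$ is a nonzero nonnegative eigenvector of $A$ whose eigenvalue is the Perron eigenvalue of $F$. Hence that eigenvalue is $\rho$, and the vector is a positive multiple of $a$. So $\tau_F\theta$ is a positive multiple of $\tau_E$. It follows that $x$ lies in the cone whenever $\theta(x)$ does.
\end{rmk}

\end{document}
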